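\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{GLOBAL BEHAVIOR OF RAPIDLY ROTATING STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steadily rotating star is a solution of the Euler--Poisson system. Strauss and Wu found a connected set $\K$ of such stars, all of the same mass, along which either the densities or the supports are unbounded. For the law $p=\rho^\gamma$, it was known which of these happens only when $\gamma>4/3$. We decide the alternative for all $6/5<\gamma<2$, $\gamma\ne4/3$: {\it the densities are bounded and the supports are unbounded}. We also determine what becomes of the rotation. If $\gamma>4/3$, every rotation speed is attained on $\K$ and the stars recede from the axis. If $\gamma<4/3$, the speed is bounded and $\K$ accumulates at a star of finite mass and infinite extent. General equations of state, including white dwarfs, are permitted. When the angular momentum is prescribed instead and $\gamma<4/3$, we prove for a class of profiles that the opposite alternative holds and the stars collapse to a point.
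\end{abstract}

\maketitle

\section{Introduction}

Take a ball of gas held together by its own gravity, set it spinning about an axis, and vary the spin while keeping the mass fixed. The steady states deform and eventually leave every compact family. They might do so by spreading out, by concentrating, or by spinning arbitrarily fast. In this paper we determine which of these occurs.

Slowly rotating compressible stars were constructed by Lichtenstein \cite{Lic} and Heilig \cite{Hei}, and later by Jang and Makino \cite{JM} and, with fixed mass, by Strauss and Wu \cite{SW17}. For fast rotation, Auchmuty and Beals \cite{AB} minimized the energy. Their method was developed in \cite{CF,FT,Li,CL} and elsewhere. For the law $p=\rho^\gamma$ it requires $\gamma>\frac43$, and it does not connect the solutions to one another.

Strauss and Wu \cite{SW19} used degree theory to obtain a connected set $\K$ of stars of fixed mass, for $\frac65<\gamma<2$, $\gamma\neq\frac43$. They proved that the densities or the supports are unbounded along $\K$, and in \cite{SW20} they proved the same alternative for white dwarfs. The sharpest form of their theorem that we know is stated in Wu's survey \cite{Wu}. There the supports are shown to be unbounded if $\gamma>\frac43$, while the alternative is left undecided if $\gamma<\frac43$. None of these theorems says whether the rotation speed is bounded on $\K$.

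In the present paper we settle both questions. Write $x=(x',x_3)$ and $r=|x'|$. Let $\kappa\omega(r)$ be the angular velocity, where $\omega$ is given and $\kappa$ is a parameter, and let $h$ be the enthalpy. The problem studied in \cite{SW19} is
\begin{equation}\label{main}
\rho=h^{-1}\big([U-\kappa^2J(r)-\beta]_+\big),\qquad \int_{\real^3}\rho\,dx=M,
\end{equation}
where $\beta>0$ is an unknown constant and
\[
U=\frac1{|\cdot|}*\rho,\qquad J(r)=\int_r^\infty s\,\omega^2(s)\,ds .
\]
For power laws our result reads as follows. The general statement is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $p=\rho^\gamma$ with $\frac65<\gamma<2$, $\gamma\ne\frac43$. Let $\omega$ be continuous on $[0,\infty)$ and not compactly supported, with $r^3\omega^2(r)\to0$ as $r\to\infty$. Then the set $\K$ has the following properties.
\begin{itemize}
\item The densities are uniformly bounded and the supports are unbounded.
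\item If $\gamma>\frac43$, then $|\kappa|$ takes every value in $[0,\infty)$ on $\K$. As $|\kappa|\to\infty$, the distance from the star to the axis tends to infinity and $\|\rho\|_\infty\to0$.
\item If $\gamma<\frac43$, then \eqref{main} has no solution for large $|\kappa|$. A sequence in $\K$ converges to a star of mass $M$ with $\kappa\ne0$, $\beta=0$ and unbounded support.
\end{itemize}
\end{theorem}

We now outline the method. When $\gamma<\frac43$, an upper bound on the mass cannot control the density, because non-rotating stars of very large density have very small mass. We must therefore show that a concentrating core carries \emph{too little} mass. The difficulty is that the core need not resemble one spherical star. It could consist of rings and clumps at many scales.

The first step is the estimate $h(\rho(x))\le C/|x|$, with a constant that does not depend on the rotation. It holds because a small ball away from the origin is one of a long chain of disjoint balls, each at least as heavy as the first. The second step is a virial identity for the quadratic vector field $(rx',|x_3|x_3)$. Its gravitational term is at least a constant times the square of the mass, however the mass is arranged. The same chains show that its pressure term is negligible at small scales if $\gamma<\frac43$, and at large scales if $\gamma>\frac43$. The former fact bounds the density, and the latter forces $\kappa$ to be unbounded.

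Several ingredients have precedents. We use moving planes \cite{GNN} in the integral form of Chen, Li and Ou \cite{CLO}. Potential estimates that exploit axial symmetry go back to \cite{AB,FT}. Choosing a weight that makes the Coulomb kernel bounded below is reminiscent of the Benguria--Lieb ionization argument \cite{Lieb}. Mach and Simon \cite{MS} used the ordinary virial identity to decide whether a rotating fluid has finite extent, and we use it similarly in Section \ref{sec:mom}. That section treats prescribed angular momentum, for which density blow-up does occur. The existence of $\K$ itself is taken from \cite{SW19,SW20}.

Finally we recall why \eqref{main} describes a star. For an axisymmetric density and the velocity $\kappa\omega(r)(-x_2,x_1,0)$, the steady Euler--Poisson system amounts to
\[
\nabla p=\rho\nabla U+\rho\,\kappa^2r\omega^2(r)\,e_r,\qquad e_r=(x',0)/r .
\]
Since $\nabla p=\rho\nabla h(\rho)$ and $J'=-r\omega^2$, every solution of \eqref{main} satisfies this equation.

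\section{Equation of State and Non-rotating Solutions}

As in \cite{SW19}, we take $p\in C^2(0,\infty)$ with $p'>0$ and $p(0^+)=p'(0^+)=0$. We assume that for some $\gamma\in(1,2)$ and $\gamma^*\in(\frac65,2)$,
\begin{equation}\label{eos}
\lim_{s\to0^+}s^{2-\gamma}p''(s)\in(0,\infty),\qquad \lim_{s\to\infty}s^{1-\gamma^*}p'(s)\in(0,\infty).
\end{equation}
The enthalpy is $h(\rho)=\int_0^\rho p'(s)s^{-1}ds$. Put
\[
f(t)=h^{-1}(t_+),\quad F(t)=\int_0^tf,\quad q_0=\frac1{\gamma-1}>1,\quad q=\frac1{\gamma^*-1}\in(1,5).
\]
Then $f\in C^1(\real)$ is non-decreasing and $F(h(\rho))=p(\rho)$. By \eqref{eos}, there are $b_0,b>0$ such that $f(t)/t^{q_0}\to b_0$ as $t\to0^+$ and $f(t)/t^q\to b$ as $t\to\infty$. Hence there are constants $D\geq1$ and $c,C>0$ such that for all $t>0$,
\begin{equation}\label{fprop}
f(2t)\le Df(t),\qquad F(t)\le tf(t),\qquad 6F(t)-tf(t)\ge c\,tf(t)-Cf(t).
\end{equation}
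The last inequality holds because $F(t)/(tf(t))\to\frac1{q+1}>\frac16$ as $t\to\infty$.

Let $v_\tau$ be the radial solution of $\Delta v+4\pi f(v)=0$ with $v(0)=\tau>0$. If it has a zero, then $f(v_\tau)$ is a non-rotating star, whose mass we call $M(\tau)$. We fix one such $\tau_0$, set $M=M(\tau_0)$, and assume as in \cite{SW19} that
\begin{equation}\label{mass}
M'(\tau_0)\ne0,\qquad M(\tau)\neq M\ \text{ for all other such }\tau .
\end{equation}

When $q=3$, the radial solutions of $\Delta v+4\pi bv_+^3=0$ with $v(0)>0$ are related by the scaling $v\mapsto tv(t\,\cdot)$. They therefore share the same mass $M_c=\int bv_+^3\,dx$, the Chandrasekhar mass. We assume that
\begin{equation}\label{noncrit}
M\ne M_c\quad\text{if }\gamma^*=\tfrac43 .
\end{equation}

There are two main examples. The first is $p=\rho^\gamma$ with $\gamma\in(\frac65,2)\setminus\{\frac43\}$, for which \eqref{mass} follows from scaling. The second is the white dwarf, for which $f(t)=(2t+t^2)^{3/2}$, $\gamma=\frac53$ and $\gamma^*=\frac43$. In that case $M'(\tau)>0$ for all $\tau$ by \cite[Lemma 3.1]{SW20}, and $M(\tau)\to M_c$ as $\tau\to\infty$ by \cite[Chapter XI]{Ch}. So \eqref{mass} holds and $M<M_c$.

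\section{Formulation by Angular Velocity}

The assumptions of \cite{SW19} on the rotation profile are
\begin{equation}\label{om1}
J(0)<\infty,\qquad J(r)>0\ \text{ for all } r,\qquad \lim_{r\to\infty}rJ(r)=0 .
\end{equation}
We add that
\begin{equation}\label{om2}
r\omega^2(r)\ \text{ is bounded on bounded intervals,}
\end{equation}
which is automatic if $\omega$ is continuous on $[0,\infty)$. In one statement we also need
\begin{equation}\label{om3}
\lim_{r\to\infty}r^3\omega^2(r)=0 .
\end{equation}
If $\omega^2$ is eventually monotone, \eqref{om3} follows from \eqref{om1}.

Let $\Sol$ be the set of triples $(\rho,\kappa,\beta)$ with $\beta>0$ that solve \eqref{main}, where $\rho$ is continuous, compactly supported, axisymmetric and even in $x_3$. The constant $\alpha$ of \cite{SW19} equals $-\beta-\kappa^2J(0)$. Densities are given the norm $\sup\langle x\rangle^\nu|\rho(x)|$ for a fixed $\nu>3$. We write $R(\rho)=\max\{|x|:x\in\supp\rho\}$.

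\begin{theorem}[Strauss and Wu {\cite[Theorem 1.1]{SW19}, \cite[Theorem 4.1]{SW20}}]\label{thm:SW}
Assume \eqref{eos}, \eqref{mass} and \eqref{om1}. There is a connected set $\K\subset\Sol$, containing the non-rotating star $f(v_{\tau_0})$, on which $\|\rho\|_\infty+R(\rho)$ is unbounded.
\end{theorem}

Here is our main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eos}, \eqref{mass}, \eqref{noncrit}, \eqref{om1} and \eqref{om2}.
\begin{enumerate}[(i)]
\item $R(\rho)$ is unbounded on $\K$. Moreover, $\|\rho\|_\infty$ is bounded on every subset of $\Sol$ on which $\kappa$ is bounded.
\item Let $\gamma<\frac43$. Then $\kappa$ and $\|\rho\|_\infty$ are bounded on $\Sol$. There is a sequence in $\K$ with $\beta_n\to0$, $\kappa_n\to\kappa_\infty$, and $\rho_n\to\rho_\infty$ in $L^1\cap L^\infty$. The limit solves \eqref{main} with $\beta=0$, and for every $\theta\in(0,1)$,
\begin{equation}\label{tail}
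|x|\,h(\rho_\infty(x))\to M\quad\text{as }|x|\to\infty\text{ with }r\ge\theta|x| .
\end{equation}
If $p=\rho^\gamma$, then $\kappa_\infty\ne0$.
\item Let $\gamma>\frac43$ and assume \eqref{om3}. Then $|\kappa|$ takes every value in $[0,\infty)$ on $\K$.
\item Let $\gamma^*>\frac43$, or let $\gamma^*=\frac43$ and $M<M_c$. Then $\|\rho\|_\infty$ is bounded on $\Sol$. Along any sequence in $\Sol$ with $|\kappa_n|\to\infty$, we have $\min_{\supp\rho_n}r\to\infty$ and $\|\rho_n\|_\infty\to0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} is the case $p=\rho^\gamma$. For white dwarfs, (i), (iii) and (iv) apply, so the alternative of \cite{SW20} is decided as well.

\section{Basic Estimates}

To cover both formulations at once, we call $(\rho,V)$ an \emph{equilibrium} if the following hold. The function $V$ is non-increasing and locally absolutely continuous on $[0,\infty)$, with $\beta:=\inf V>0$. The density $\rho$ is continuous, compactly supported, axisymmetric and even in $x_3$, has mass $M$, and satisfies
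\[
\rho=f(u),\qquad u:=U-V(r).
\]
Then $U\in C^1(\real^3)$, $u<U$, and $\beta\le V\le U$ on $\supp\rho$. Each element of $\Sol$ is an equilibrium with $V=\beta+\kappa^2J$. In this section the constants $c,C$ depend only on $f$ and $M$. In particular, they do not depend on $V$.

\begin{lemma}\label{lem:mono}
$U$ and $\rho$ are non-increasing in $|x_3|$.
\end{lemma}

\begin{proof}
For $t>0$ let $H_t=\{x_3>t\}$, $x^t=(x',2t-x_3)$ and $w_t(x)=U(x^t)-U(x)$. For $x\in H_t$,
\begin{equation}\label{refl}
w_t(x)=\int_{H_t}\Big(\frac1{|x-y|}-\frac1{|x-y^t|}\Big)\big(\rho(y^t)-\rho(y)\big)\,dy,
\end{equation}
and the kernel lies between $0$ and $|x-y|^{-1}$. Let $E_t=\{y\in H_t\cap\supp\rho:w_t(y)<0\}$. The reflection preserves $V(r)$. Hence $\rho(y^t)\ge\rho(y)$ on $H_t\setminus E_t$, while $\rho(y)-\rho(y^t)\le\ell\,|w_t(y)|$ on $E_t$, where $\ell$ is the Lipschitz constant of $f$ on $(-\infty,\|U\|_\infty]$. Therefore the negative part of $w_t$ satisfies
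\[
\sup_{H_t}w_t^-\le C\ell\,|E_t|^{2/3}\sup_{H_t}w_t^- .
\]
So there is $\eta>0$ such that $w_t\ge0$ on $H_t$ whenever $|E_t|<\eta$. This is the case for large $t$.

Let $t_0$ be the infimum of those $t>0$ such that $w_s\ge0$ on $H_s$ for all $s\ge t$. Suppose $t_0>0$. By continuity $w_{t_0}\geq0$, and so $\rho(y^{t_0})\ge\rho(y)$, on $H_{t_0}$. Equality cannot hold identically, since the center of mass is the origin. Thus $w_{t_0}>0$ on $H_{t_0}$ by \eqref{refl}. Dominated convergence now gives $|E_t|\to0$ as $t\to t_0$, which contradicts the definition of $t_0$. Hence $w_t\ge0$ on $H_t$ for all $t>0$, and the lemma follows.
\end{proof}

If $V$ is constant, this proof applies to planes of every direction, and it shows that $\rho$ is radial and non-increasing. It uses only that $f$ is non-decreasing and locally Lipschitz.

Next we introduce
\[
X(x)=(rx',\,|x_3|x_3),\qquad Q(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}.
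\]
In any dimension, $(|a|a-|b|b)\cdot(a-b)=\frac12(|a|+|b|)\big(|a-b|^2+(|a|-|b|)^2\big)$. Together with the triangle inequality, this gives
\begin{equation}\label{Qlow}
Q(x,y)\ge\frac{(|x'|+|y'|)|x'-y'|^2+(|x_3|+|y_3|)|x_3-y_3|^2}{2|x-y|^3}\ge\frac13 .
\end{equation}
We also define
\[
\mu(x,s)=\int_{B(x,s)}\rho\,dy,\qquad G(x)=\int_{|y|\le2|x|}Q(x,y)\rho(y)\,dy .
\]

\begin{lemma}\label{lem:chain}
For all $x\ne0$ and $s>0$,
\begin{equation}\label{chain}
\mu(x,s)\le\frac{8Ms}{|x|},\qquad G(x)\ge\frac{|x|\,\mu(x,s)}{500\,s}\log\frac{|x|}{8s}.
\end{equation}
Furthermore, for $0<s\le|x|$,
\begin{equation}\label{pot}
U(x)\le3s^2\sup_{B(x,s)}\rho+\frac M{|x|}\Big(1+8\log\frac{|x|}s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both inequalities in \eqref{chain} are trivial if $s>|x|/8$. Otherwise let $N=\lfloor|x|/(8s)\rfloor$, and define $z_0=x,z_1,\dots,z_N$ as follows.

If $|x_3|\ge|x|/2$, say $x_3>0$, let $z_k=(x',x_3-2ks)$. The balls $B(z_k,s)$ lie in the upper half space, so $\mu(z_k,s)\ge\mu(x,s)$ by Lemma \ref{lem:mono}.

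If $|x_3|<|x|/2$, then $r\ge|x|/2$. Let $z_k$ be $x$ rotated about the axis through the angle $4ks/r\le1$. Then $\mu(z_k,s)=\mu(x,s)$ by axisymmetry.

In both cases $2s|k-l|\le|z_k-z_l|\le4s|k-l|$. So the balls are disjoint, and they lie in $\{|y|\le2|x|\}$. Thus $(N+1)\mu(x,s)\le M$, which gives the first inequality.

Let $y\in B(z_k,s)$ with $k\ge1$. Then $|x-y|\le5ks$. Moreover, $|x_3-y_3|\ge ks$ in the first case and $|x'-y'|\ge ks$ in the second. Hence $Q(x,y)\ge|x|/(500ks)$ by \eqref{Qlow}. Summing over $1\le k\le N$ gives the second inequality.

Finally, $U(x)=\int_0^\infty\mu(x,\tau)\tau^{-2}d\tau$. We bound $\mu(x,\tau)$ by $\frac{4\pi}3\tau^3\sup_{B(x,s)}\rho$ for $\tau<s$, by \eqref{chain} for $s<\tau<|x|$, and by $M$ for $\tau>|x|$. This yields \eqref{pot}.
\end{proof}

The next lemma converts a large value of $u$ into a heavy ball.

\begin{lemma}\label{lem:ball}
Suppose that $\Phi\ge M$ and $|y|u(y)\le\Phi$ for all $y$. Given $x\ne0$, put $t=\Phi/|x|$ and $\epsilon=(t/f(t))^{1/2}$. If $\epsilon\le|x|/4$ and $u(x)\ge\theta t$ with $0<\theta\le1$, then there is $s\in(0,\epsilon]$ such that
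\[
\mu(x,s)\ge c_\theta\,st ,
\]
where $c_\theta>0$ depends only on $\theta$ and $f$.
\end{lemma}

\begin{proof}
On $B(x,2\epsilon)$ we have $\rho\le f(2t)\le Df(t)$. So for $y\in B(x,\epsilon)$, by \eqref{chain},
\[
|\nabla U(y)|\le2\int_0^\infty\frac{\mu(y,\tau)}{\tau^3}\,d\tau\le\frac{8\pi}3Df(t)\epsilon+\frac{16M}{|y|\epsilon}\le\frac{C_1t}{\epsilon},
\]
where $C_1=\frac{8\pi}3D+22$. Let $s=\theta\epsilon/(2C_1)$. On at least half of $B(x,s)$ we have $|y'|\ge|x'|$, so that $V(|y'|)\le V(|x'|)$ and $u(y)\ge\theta t/2$. Using \eqref{fprop}, we conclude that
\[
\mu(x,s)\ge\tfrac{2\pi}3s^3f(\theta t/2)\ge c_\theta\,s\epsilon^2f(t)=c_\theta\,st .\qedhere
\]
\end{proof}

Let $\psi(\ell)=(1+|\log\ell|)/\ell$. This is a decreasing bijection of $(0,\infty)$.

\begin{prop}\label{prop:decay}
There is a constant $C_*\ge M$ such that for every equilibrium and all $x\ne0$,
\begin{equation}\label{decay}
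u(x)\le\frac{C_*}{|x|},\qquad U(x)\le C\psi(|x|).
\end{equation}
In particular,
\begin{equation}\label{radius}
\beta\le C\psi(R(\rho)).
\end{equation}
If $q=3$, then $U(x)\le C/|x|$ for $|x|\le1$.
\end{prop}

\begin{proof}
Let $\Phi=\max_y|y|u(y)$ be attained at $x$. We may assume $\Phi\ge M$. Define $t=u(x)$ and $\epsilon$ as in Lemma \ref{lem:ball}.

If $\epsilon\le|x|/4$, that lemma with $\theta=1$, combined with \eqref{chain}, gives $c_1\Phi\le8M$. If $\epsilon>|x|/4$, then $\rho\le Df(t)\le16Dt/|x|^2$ on $B(x,|x|/2)$. Taking $s=(96D)^{-1/2}|x|$ in \eqref{pot}, we get $t\le U(x)\le t/2+C/|x|$. In both cases $\Phi\le C$.

Now let $x\ne0$ be arbitrary and set $\Gamma=|x|^3f(1/|x|)$. On $B(x,|x|/2)$ we have $\rho\le f(2C_*/|x|)\le C\Gamma|x|^{-3}$. The choice $s=\frac12|x|(1+\Gamma)^{-1/2}$ in \eqref{pot} gives
\[
U(x)\le C|x|^{-1}\log(2+\Gamma).
\]
Since $\Gamma\le C|x|^{3-q}$ for $|x|\le1$ and $\Gamma\le C|x|^3$ for $|x|\ge1$, both bounds on $U$ follow. Finally, \eqref{radius} holds because $\beta\le U$ on $\supp\rho$.
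\end{proof}

We can now identify the scales at which the pressure is negligible compared with gravity.

\begin{lemma}\label{lem:cold}
Let $\eta>0$. If $q>3$, there is $\delta_\eta>0$ such that every equilibrium satisfies
\begin{equation}\label{cold}
|x|u(x)\le\eta\,(1+G(x))
\end{equation}
for $0<|x|\le\delta_\eta$. If $q_0<3$, there is $R_\eta$ such that every equilibrium satisfies \eqref{cold} for $|x|\ge R_\eta$.
\end{lemma}

\begin{proof}
Take $\Phi=C_*$ in Lemma \ref{lem:ball}. Then
\[
\frac{\epsilon^2}{|x|^2}=\frac{C_*}{|x|^3f(C_*/|x|)} .
\]
This tends to zero as $|x|\to0$ if $q>3$, and as $|x|\to\infty$ if $q_0<3$. Suppose that $\epsilon\le|x|/8$ and $|x|u(x)>\eta$. Lemma \ref{lem:ball} with $\theta=\eta/C_*$, together with \eqref{chain}, gives
\[
G(x)\ge\frac{c_\theta C_*}{500}\log\frac{|x|}{8\epsilon}.
\]
Once $\epsilon/|x|$ is small enough, the right side exceeds $C_*/\eta$. Then $|x|u(x)\le C_*\le\eta G(x)$.
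\end{proof}

Write $Q[\sigma]=\iint Q(x,y)\sigma(x)\sigma(y)\,dx\,dy$. By \eqref{Qlow}, $Q[\sigma]\ge\frac13(\int\sigma)^2$ for $\sigma\geq0$.

\begin{lemma}\label{lem:virial}
Every equilibrium satisfies
\begin{gather}
3\int F(u)+\int\rho\,r|V'|=\frac12\int\rho U,\label{vir1}\\
\int\big(6F(u)-\rho u\big)+2\int\rho\,r|V'|=\int\rho V.\label{vir2}
\end{gather}
Let $\Omega$ be either $\real^3$ or a ball whose boundary does not meet $\supp\rho$. Let $\sigma=\rho1_\Omega$, and let $U^e$ be the potential of $\rho-\sigma$. Then
\begin{equation}\label{vir3}
\frac12Q[\sigma]\le4\int\sigma|x|u+\int\sigma\,r^2|V'|+\int\sigma|x|^2|\nabla U^e| .
\end{equation}
\end{lemma}

\begin{proof}
The function $1_\Omega F(u)$ belongs to $W^{1,1}$, has compact support, and has gradient $\sigma(\nabla U+|V'|e_r)$. We multiply this gradient by a locally Lipschitz vector field $Y$, integrate by parts, and symmetrize the self-interaction of $\sigma$. The result is
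\begin{multline*}
\frac12\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^3}\,\sigma(x)\sigma(y)\,dx\,dy\\
=\int_\Omega F(u)\dv Y+\int\sigma|V'|\,Y\cdot e_r+\int\sigma\,Y\cdot\nabla U^e .
\end{multline*}
The choice $Y=x$, $\Omega=\real^3$ gives \eqref{vir1}. Substituting $U=u+V$ gives \eqref{vir2}. For \eqref{vir3}, take $Y=X$ and use $F(u)\le\rho u$, $0\le\dv X=3r+2|x_3|\le4|x|$, $X\cdot e_r=r^2$ and $|X|\le|x|^2$.
\end{proof}

The last lemma of this section is a standard bootstrap. Its case $q<3$ is the argument behind the known result for $\gamma>\frac43$ in \cite{Wu}.

\begin{lemma}\label{lem:sup}
Let $P=\int\rho^{\gamma^*}$. Then $P\le C(1+V(0))$. If $q<3$, then $\|U\|_\infty\le C$. If $q\ge3$, then $\|U\|_\infty^{(5-q)/2}\le C(1+P)$. In particular, a bound on $V(0)$ implies a bound on $\|\rho\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{vir2} and \eqref{fprop}, $\int\rho u\le C(1+V(0))$. Since $\rho^{\gamma^*}\le C\rho(1+u_+)$, the first claim follows.

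Let $A=\|U\|_\infty=U(x)$. We may assume $A\ge1$, so that $\rho\le f(A)\le CA^q$. For $s=cA^{-(q-1)/2}$ with $c$ small, the ball $B(x,s)$ contributes at most $A/2$ to $U(x)$. Thus
\[
\frac A2\le\int_{|y-x|>s}\frac{\rho(y)}{|x-y|}\,dy .
\]
Bounding the right side by $M/s$ gives $A^{(3-q)/2}\le C$, which settles the case $q<3$. If $q\ge3$, H\"older's inequality with exponents $\gamma^*=(q+1)/q$ and $q+1$ gives $A^{q+1}\le CP^qs^{2-q}$. This simplifies to $A^{(5-q)/2}\le CP$.
\end{proof}

\section{Global Behavior}

For $(\rho,\kappa,\beta)\in\Sol$ we put $a=V(0)=\beta+\kappa^2J(0)$. Constants may now depend on $\omega$ as well. We first describe what happens when $a$ is large.

\begin{prop}\label{prop:core}
Let $(\rho_n,\kappa_n,\beta_n)\in\Sol$ with $a_n\to\infty$. For each $R>0$ there are $\delta_n\to0$ such that
\begin{equation}\label{gap}
\supp\rho_n\cap\{r\le R\}\subset\overline{B_{\delta_n}} .
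\end{equation}
The mass $m_n=\int_{B_1}\rho_n$ of the core behaves as follows.
\begin{enumerate}[(a)]
\item If $q<3$, then $m_n=0$ for large $n$.
\item If $q>3$, then $m_n\to0$.
\item If $q=3$ and $m_n>0$ for all $n$, then $m_n\to M_c$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\beta_n>0$ and $J$ is non-increasing,
\begin{equation}\label{Vn}
a_nJ(r)/J(0)\le V_n(r)\le a_n .
\end{equation}
On $\supp\rho_n$ we have $V_n\le U_n\le C\psi(|x|)$. So \eqref{gap} holds with $\delta_n$ defined by $\psi(\delta_n)=c_Ra_n$, for a suitable $c_R>0$.

From now on let $R=2$, let $n$ be large, and put $\sigma_n=\rho_n1_{B_1}$. The rest of the star lies in $\{r\ge2\}$. Its potential therefore satisfies $0\le U_n^e\le M$ and $|\nabla U_n^e|\le M$ on $B_1$. Note also that $U_n\ge ca_n$ on $\supp\sigma_n$.

(a) By Lemma \ref{lem:sup}, $U_n$ is bounded. Hence $\sigma_n=0$ for large $n$.

(b) We apply \eqref{vir3} with $\Omega=B_1$. Its last term is at most $M^2\delta_n^2$. By \eqref{om2} and $\kappa_n^2\le a_n/J(0)$, on $\supp\sigma_n$ we have
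\[
r^2|V_n'|=\kappa_n^2r^3\omega^2\le Ca_n\delta_n^2\le C\psi(\delta_n)\delta_n^2\to0 .
\]
Fix $\eta\in(0,\frac1{16}]$. For large $n$, \eqref{cold} holds on $\supp\sigma_n\setminus\{0\}$, and there $G_n(x)\le\int Q(x,y)\sigma_n(y)\,dy$. Therefore
\[
\tfrac12Q[\sigma_n]\le4\eta M+4\eta\,Q[\sigma_n]+o(1).
\]
It follows that $m_n^2/12\le\frac14Q[\sigma_n]\le4\eta M+o(1)$. Since $\eta$ is arbitrary, $m_n\to0$.

(c) Now $U_n\le C/|x|$ on $B_1$, so $\sigma_n$ is supported in $\{|x|\le R_1/a_n\}$ for some fixed $R_1$. Lemma \ref{lem:sup} gives $\|U_n\|_\infty\le Ca_n$. Hence the functions
\[
\tilde\sigma_n(y)=a_n^{-3}\sigma_n(y/a_n)
\]
are uniformly bounded, are supported in $\overline{B_{R_1}}$, and have mass $m_n$. Their potentials $w_n$ are uniformly bounded and uniformly Lipschitz. So every subsequence has a further subsequence along which $w_n\to w$ locally uniformly. By \eqref{Vn} and the continuity of $J$,
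\[
\frac{u_n(y/a_n)}{a_n}=w_n(y)+\frac{U_n^e(y/a_n)}{a_n}-\frac{V_n(|y'|/a_n)}{a_n}\longrightarrow w(y)-1
\]
locally uniformly. Consequently $\tilde\sigma_n\to\tilde\sigma:=b(w-1)_+^3$ uniformly, and $w=|\cdot|^{-1}*\tilde\sigma$.

Since $m_n>0$, the left side above is positive at some point of $\overline{B_{R_1}}$. Hence $\max w\ge1$, and so $\tilde\sigma\not\equiv0$. By the remark after Lemma \ref{lem:mono}, $\tilde\sigma$ is radial and non-increasing. Thus $v=w-1$ is a radial solution of $\Delta v+4\pi bv_+^3=0$ with $v(0)>0$. This gives $m_n\to\int\tilde\sigma=M_c$.
\end{proof}

We call a sequence \emph{tight} if $\sup_n\int_{|x|>R}\rho_n\to0$ as $R\to\infty$.

\begin{lemma}\label{lem:tight}
Along a tight sequence in $\Sol$, the numbers $\kappa_n$, $\beta_n$ and $\|\rho_n\|_\infty$ are bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sup} it suffices to bound $a_n$. Suppose that $a_n\to\infty$ along a subsequence. By \eqref{gap}, for each $R\geq1$ we have $\int_{B_R}\rho_n=m_n$ for large $n$. Tightness then gives $m_n\to M$. In view of \eqref{noncrit}, this contradicts Proposition \ref{prop:core}.
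\end{proof}

The next proposition is the counterpart of Proposition \ref{prop:core}(b) at large scales.

\begin{prop}\label{prop:far}
Let $q_0<3$, and let $g$ be a bounded function on $(0,\infty)$ that tends to zero at infinity. Then $R(\rho)$ is bounded on the set of equilibria that satisfy $r^2|V'(r)|\le g(r)$ a.e.
\end{prop}

\begin{proof}
If not, then by \eqref{radius} there is a sequence of such equilibria with $\beta_n\to0$. Note that $V_n(r)\le\beta_n+r^{-1}\sup_{s\ge r}g(s)$.

We claim first that $\int_{B_R}\rho_n\to0$ for every $R$. Suppose instead that $\int_{B_R}\rho_n\ge m>0$ along a subsequence. For $\ell\ge R$ we then have $U_n\ge m/(4\ell)$ on the set $Z=\{\ell\le r\le2\ell,\ |x_3|\le\ell\}$. If we choose first $\ell$ and then $n$ large, we also have $V_n\le m/(8\ell)$ on $Z$. Hence $M\ge6\pi\ell^3f(m/(8\ell))$ for all large $\ell$. This is impossible because $q_0<3$.

Next, for any $R$ and $R'$, \eqref{decay} gives
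\[
\int\rho_n\,g(r)\le M\sup_{r\ge R}g+\|g\|_\infty\Big(\int_{B_{R'}}\rho_n+\int_{r\le R,\ |x|\ge R'}f(C_*/|x|)\,dx\Big).
\]
The last integral converges because $q_0>1$. Letting $n$, $R'$ and $R$ tend to infinity, in this order, we find that $\int\rho_nr^2|V_n'|\to0$.

Fix $\eta\in(0,\frac1{16}]$. Using \eqref{decay} inside $B_{R_\eta}$ and \eqref{cold} outside, we get
\[
\int\rho_n|x|u_n\le C_*\int_{B_{R_\eta}}\rho_n+\eta M+\eta\,Q[\rho_n].
\]
Now \eqref{vir3} with $\Omega=\real^3$ yields $M^2/12\le\frac14Q[\rho_n]\le4\eta M+o(1)$. This is false if $\eta<M/48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) If $R(\rho)$ were bounded on $\K$, every sequence in $\K$ would be tight. By Lemma \ref{lem:tight}, $\|\rho\|_\infty$ would be bounded too, contrary to Theorem \ref{thm:SW}.

Suppose next that $\kappa_n$ is bounded and $\|\rho_n\|_\infty\to\infty$. Then $a_n\to\infty$ by Lemma \ref{lem:sup}, so $\beta_n\to\infty$. Hence $R(\rho_n)\to0$ by \eqref{radius}. The sequence is thus tight, which contradicts Lemma \ref{lem:tight}.

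(ii) Here $q_0>3$, so the majorant $f(C_*/|x|)$ of $\rho$ is integrable at infinity. Every sequence in $\Sol$ is therefore tight. By Lemma \ref{lem:tight}, $\kappa$ and $\|\rho\|_\infty$ are bounded on $\Sol$, and so $\rho\le C\langle x\rangle^{-q_0}$ on $\Sol$.

By (i) there is a sequence in $\K$ with $R(\rho_n)\to\infty$, and $\beta_n\to0$ by \eqref{radius}. The potentials $U_n$ are uniformly bounded, uniformly Lipschitz, and decay uniformly. Along a subsequence, $\kappa_n\to\kappa_\infty$ and $U_n\to U_\infty$ uniformly. Then
\[
\rho_n\to\rho_\infty=f(U_\infty-\kappa_\infty^2J)
\]
uniformly and, by dominated convergence, in $L^1$. Hence $\int\rho_\infty=M$ and $U_\infty=|\cdot|^{-1}*\rho_\infty$.

The ball $|y-x|<|x|/2$ contributes $O(|x|^{2-q_0})=o(1/|x|)$ to $U_\infty(x)$. Outside this ball $|x|/|x-y|\le2$. So $|x|U_\infty(x)\to M$ by dominated convergence. Since $rJ(r)\to0$, we obtain \eqref{tail}.

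If $p=\rho^\gamma$, then $6F(u)-\rho u=(5-q)\rho^\gamma$, and \eqref{vir2} gives $(5-q)\int\rho_n^\gamma\le a_nM$. In the limit, $0<(5-q)\int\rho_\infty^\gamma\le\kappa_\infty^2J(0)M$.

(iii) Suppose that $|\kappa|\le\bar\kappa$ on $\K$. By \eqref{om2} and \eqref{om3}, Proposition \ref{prop:far} applies with $g=\bar\kappa^2r^3\omega^2$. So $R(\rho)$ is bounded on $\K$, contrary to (i). Thus $|\kappa|$ is unbounded on $\K$. Since $\K$ is connected and contains a point with $\kappa=0$, every value is attained.

(iv) Consider any sequence in $\Sol$ with $a_n\to\infty$. Then $m_n=0$ for large $n$. Indeed, this is Proposition \ref{prop:core}(a) if $q<3$, and it follows from (c) and $m_n\le M<M_c$ if $q=3$. By \eqref{gap}, for each $R$ and all large $n$, $\rho_n$ vanishes on $\{r\le R\}$. Then $\|\rho_n\|_\infty\le f(C_*/R)$ by \eqref{decay}. Hence $\min_{\supp\rho_n}r\to\infty$ and $\|\rho_n\|_\infty\to0$.

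This applies whenever $|\kappa_n|\to\infty$. It also excludes $\|\rho_n\|_\infty\to\infty$, which would force $a_n\to\infty$ by Lemma \ref{lem:sup}.
\end{proof}

\section{Formulation by Angular Momentum}\label{sec:mom}

Let $m_\rho(r)$ be the mass within distance $r$ of the axis. We now prescribe the square of the angular momentum per unit mass to be $\kappa^2L(m_\rho(r))$. We assume that $L\in C^{1,\vartheta}_{loc}([0,\infty))$ for some $\vartheta\in(0,1)$, and that
\[
L\ge0,\qquad L(0)=L'(0)=0,\qquad L(M)>0 .
\]
Let $\Sol^*$ be the set of triples $(\rho,\kappa,\beta)$ with $\beta>0$ for which $(\rho,V)$ is an equilibrium, where
\[
V(r)=\beta+\kappa^2\int_r^\infty L(m_\rho(s))\,s^{-3}\,ds .
\]
The integral converges at $r=0$, because $L(m)\le Cm^{1+\vartheta}$ on $[0,M]$ and $m_\rho(s)=O(s^2)$.

In this section $p=\rho^\gamma$ with $\gamma\in(\frac65,2)\setminus\{\frac43\}$, so that $q_0=q$. Strauss and Wu \cite[Section 6]{SW19} proved that there is a connected set $\K^*\subset\Sol^*$, containing the non-rotating star, on which $\|\rho\|_\infty+R(\rho)$ is unbounded. Put $\Lambda(m)=\int_0^mL$.

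\begin{theorem}\label{thm:mom}
\begin{enumerate}[(i)]
\item Let $\gamma>\frac43$. Then on $\K^*$ the densities are bounded, the supports are unbounded, and $|\kappa|$ takes every value in $[0,\infty)$.
\item Let $\gamma<\frac43$, and suppose that
\begin{equation}\label{Lcond}
mL(m)\le4\Lambda(m)\quad\text{for }0\le m\le M .
\end{equation}
Then the supports are bounded on $\Sol^*$, and the densities are unbounded on $\K^*$. Along any sequence in $\Sol^*$ with $\|\rho_n\|_\infty\to\infty$, we have $R(\rho_n)\to0$ and $\kappa_n\to0$. In particular, $\rho_n$ converges weakly to a point mass $M$ at the origin.
\end{enumerate}
\end{theorem}

Condition \eqref{Lcond} holds, for instance, when $L(m)=m^k$ with $1<k\le3$.

\begin{proof}
(i) The densities are bounded by Lemma \ref{lem:sup}, so the supports are unbounded on $\K^*$. Together with \eqref{decay}, the density bound gives $\rho\le C\langle x\rangle^{-q}$ with $q>1$. Hence $m_\rho(r)\le C\min(r^2,1)$, and
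\[
r^2|V'|=\kappa^2L(m_\rho(r))/r\le C\kappa^2\min(r,1/r).
\]
If $\kappa$ were bounded on $\K^*$, Proposition \ref{prop:far} would bound the supports. So $\kappa$ is unbounded, and connectedness gives every value of $|\kappa|$.

(ii) By Fubini's theorem and an integration by parts,
\begin{align*}
\int\rho V&=\beta M+\kappa^2\int_0^\infty m_\rho L(m_\rho)\,r^{-3}\,dr,\\
\int\rho\,r|V'|&=\kappa^2\int_0^\infty r^{-2}\,d\Lambda(m_\rho(r))=2\kappa^2\int_0^\infty\Lambda(m_\rho)\,r^{-3}\,dr .
\end{align*}
With $P=\int\rho^\gamma$, the identity \eqref{vir2} becomes
\[
\beta M=(5-q)P+\kappa^2\int_0^\infty\big(4\Lambda(m_\rho)-m_\rho L(m_\rho)\big)r^{-3}\,dr .
\]
So \eqref{Lcond} and \eqref{radius} imply
\begin{equation}\label{PR}
P\le C\beta\le C\psi(R(\rho)).
\end{equation}
Since $q>3$, \eqref{decay} shows that a fixed ball contains at least half of the mass. Hence $P\ge c>0$ by H\"older's inequality, and \eqref{PR} bounds $R(\rho)$ on $\Sol^*$. The densities must therefore be unbounded on $\K^*$.

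Now let $\|\rho_n\|_\infty\to\infty$. Then $P_n\to\infty$ by Lemma \ref{lem:sup}, so $R_n=R(\rho_n)\to0$ by \eqref{PR}. We use \eqref{vir1}, the Hardy--Littlewood--Sobolev inequality, and interpolation between $L^1$ and $L^\gamma$ to get
\[
\frac{\kappa_n^2\Lambda(M)}{R_n^2}\le\int\rho_n\,r|V_n'|\le\frac12\int\rho_nU_n\le C\|\rho_n\|_{6/5}^2\le CP_n^{q/3}.
\]
Thus $\kappa_n^2\le CR_n^2\psi(R_n)^{q/3}$. This tends to zero because $q/3<2$.
\end{proof}

\section{Comparison between the Two Formulations}

For $p=\rho^\gamma$ with $\gamma>\frac43$, the two formulations behave alike: the density is bounded, while the radius and $\kappa$ are not. For $\gamma<\frac43$ and under \eqref{Lcond}, they realize opposite sides of the Strauss--Wu alternative. The reason can be read from \eqref{vir3}. With prescribed angular velocity, the term $r^2|V'|$ tends to zero on a shrinking core, so rotation cannot hold up a positive mass there. With prescribed angular momentum, this term equals $\kappa^2L(m_\rho)/r$ and need not be small.

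Some cases remain open. We do not decide the alternative when $\gamma^*=\frac43$ and $M=M_c$, nor for $\K^*$ when $\gamma<\frac43$ and \eqref{Lcond} fails. Uniform rotation is excluded by \eqref{om1}, as it is in \cite{SW19}. Finally, the bound on $\kappa$ in Theorem \ref{thm:main}(ii) concerns solutions of \eqref{main}, for which $u\le0$ throughout the vacuum. It makes no claim about steady states that satisfy $h(\rho)=u$ only on the fluid region.

\end{document}
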